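\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cp}{{\mathbb{CP}}}
\newcommand{\hp}{{\mathbb{HP}}}
\newcommand{\Gg}{{\mathcal G}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Rr}{{\mathcal R}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\om}{{\omega}}
\newcommand{\Om}{{\Omega}}
\newcommand{\la}{{\lambda}}
\newcommand{\La}{{\Lambda}}
\newcommand{\al}{{\alpha}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\rank}{rank}
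\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Higher order products of compact group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\c edra and McDuff showed that a Hamiltonian circle action which contracts in $\Ham(M,\om)$ gives an element of infinite order in $\pi_3(\Ham(M,\om))$. We extend this to groups of any rank. To a torus action we attach a sequence of products with values in the odd homotopy groups, and prove that on a $2n$--manifold the first $k$ of them vanish simultaneously on a cone of dimension at most $n+1-k$. This is sharp for all $n$ and $k$. It follows that an action of rank $r$ produces $r$ independent rational homotopy classes of $\Ham(M,\om)$ in odd degrees at most $2n+1$. There is a similar result for all smooth actions, although we show that in that setting the element of K\c edra and McDuff can vanish. We also prove that $H_*(BG;\Q)\to H_*(B\Ham(M,\om);\Q)$ is injective for every coadjoint orbit $M$ on which $G$ acts with finite kernel.
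\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview of results}

Let a compact connected Lie group $G$ act with finite kernel, by Hamiltonian diffeomorphisms, on a closed symplectic manifold $(M,\om)$ of dimension $2n$. We ask what this implies for the rational homotopy of the group $\Ham(M,\om)$. For $\cp^2$ and $S^2\times S^2$, compact subgroups account for all of it, by work of Gromov~\cite{Gr} and Abreu--McDuff~\cite{AM}.

The general results concern low degrees. Reznikov~\cite{Rez} proved that for $G=SU(2)$ the action is injective on $\pi_3$. K\c edra and McDuff~\cite[Theorem~1.1]{KM} considered a circle action $\la$ that extends to a disc $\widetilde\la\colon D^2\to\Ham(M,\om)$. The commutators of $\widetilde\la(z)$ and $\la(t)$ define an element $\rho\in\pi_3(\Ham(M,\om))$, and they proved that $\rho$ deloops to a nonzero class in $H_4(B\Ham(M,\om);\Q)$. They also found actions that kill higher rational homotopy groups of $G$ \cite[Examples~4.1 and~4.2]{KM}.

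Our main result shows that the classes lost in this way are always replaced by others:
\begin{equation}\label{eq:rank}
\sum_{j=1}^{n+1}\rank\pi_{2j-1}\bigl(\Ham(M,\om)\bigr)\;\ge\;\rank G\;=\;\dim\pi_*(G)\otimes\Q .
\end{equation}
One cannot see this by looking at circles. For example, all the circles in $PU(n+1)\subset\Ham(\cp^n)$ give rational multiples of a single element of $\pi_3$. The remaining classes are attached to \emph{complex} directions in the Lie algebra of a maximal torus, and we detect them by integrating over the preimages of a flag of faces of the moment polytope.

We then settle two related questions. The first, left open in \cite[Remark~1.2(ii)]{KM}, is whether $\rho\ne0$ for an arbitrary smooth circle action. The answer is no, but a form of \eqref{eq:rank} does hold for all smooth actions. The second is whether all of the rational homology of $BG$ survives when $M$ is a coadjoint orbit. Here the answer is yes.

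Throughout, $M$ is closed and connected, and cohomology has real or complex coefficients. We write $\Gg$ for a path connected topological group or monoid that acts on $M$ and through which the given action factors, and $M_\Gg\to B\Gg$ for its universal $M$--fibration. The map $BG\to B\Gg$ is denoted by $R$.

\subsection{Torus actions}

Let $T$ be a torus of dimension $r\ge1$, put $\ft_\C=\pi_1(T)\otimes\C$, and let $T\to\Gg$ be a homomorphism. In Section~\ref{S:prod} we construct canonical algebraic cones
$$
\ft_\C=Z_0\supset Z_1\supset Z_2\supset\cdots
$$
and homogeneous polynomial maps of degree $k$,
$$
\rho_k\colon Z_{k-1}\to\pi_{2k-1}(\Gg)\otimes\C,\qquad\text{with}\quad Z_k=\rho_k^{-1}(0).
$$
The map $\rho_1$ is induced by $\pi_1(T)\to\pi_1(\Gg)$. If $\la$ is a circle that contracts in $\Gg$, then $\pm2\rho_2(\la)$ is the image of the element $\rho$ above. Let $P_k$ be the linear span of the values of $\rho_k$, and let $\ov\rho_k(\xi)\in\pi_{2k}(B\Gg)\otimes\C$ correspond to $\rho_k(\xi)$.

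The first part of the following theorem is the result of K\c edra and McDuff, in this language.

\begin{theorem}\label{thm:main}
Consider a Hamiltonian action of $T$ with finite kernel on a symplectic $2n$--manifold $(M,\om)$, and let $\Gg=\Ham(M,\om)$.
\begin{itemize}
\item[(i)] If $\xi\in Z_1$ is real and nonzero, then $\ov\rho_2(\xi)$ has nonzero image in $H_4(B\Gg)$.
\item[(ii)] For $1\le k\le n+1$ we have
$$
\dim_\C Z_k\le n+1-k .
$$
Hence every nonzero $\xi\in\ft_\C$ has $\rho_k(\xi)\neq0$ for some $k\le n+1$, and
$$
\sum_{j=1}^k\rank\pi_{2j-1}(\Gg)\;\ge\;\sum_{j=1}^k\dim P_j\;\ge\;r-(n+1-k),\qquad 1\le k\le n+1.
$$
\item[(iii)] For the standard action of the $n$--torus on $\cp^n$, we have $\dim Z_k=n+1-k$ for all these $k$.
\end{itemize}
\end{theorem}

Taking $k=n+1$ gives \eqref{eq:rank}. The counterpart in cohomology concerns the classes $\mu_k\in H^{2k}(B\Ham(M,\om))$ of Reznikov~\cite{Rez} and Januszkiewicz--K\c edra~\cite{JK}, which are the fiber integrals of the powers $\Om^{n+k}$ of the coupling class.

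\begin{theorem}\label{thm:mu}
For any Hamiltonian action with finite kernel of a compact connected Lie group $G$, the ring $H^*(BG)$ is a finitely generated module over the subring generated by the classes $R^*\mu_k$. In particular, some $\rank G$ of the classes $\mu_k$ are algebraically independent.

If $(M,\om)$ satisfies the hard Lefschetz condition, then $H^*(BG)$ is also finite over the subring generated by $R^*H^{\le 2n+2}(B\Ham(M,\om))$.
\end{theorem}

\begin{rmk}\label{rmk:main}
(i) We prove Theorem~\ref{thm:main}(ii) for every $\Gg$, including the monoid of all self maps of $M$ homotopic to the identity. Proposition~\ref{prop:flag} gives a finer bound in terms of the moment polytope.

(ii) If $M$ is toric, then the ranks of $\pi_1,\pi_3,\dots,\pi_{2k-1}$ of $\Ham(M,\om)$ add up to at least $k-1$ for each $k\le n+1$, which is their sum for $PU(n+1)$.

(iii) We do not know whether the classes $\ov\rho_k(\xi)$ with $k\ge3$ must have nonzero Hurewicz image in $B\Ham(M,\om)$ whenever they are nonzero. Theorem~\ref{thm:mu} is our substitute for this.

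(iv) The equality $Z_{n+1}=0$ also holds for c-Hamiltonian actions on c-symplectic manifolds; see Remark~\ref{rmk:csymp}. Part (i) of Theorem~\ref{thm:main} is asserted in that generality in \cite[Corollary~3.7]{KM}. The argument there needs $\int H^2\om^n\ne0$, which is not clear when $\om^n$ changes sign. We neither use nor decide that assertion.

(v) Counting generators of a minimal model by Krull dimension is an idea of Allday and Halperin~\cite{AH}, who applied it to almost free actions. Torus actions were used to bound the Krull dimension of rings of fiber integrals by Randal-Williams~\cite{RW}.
\end{rmk}

\subsection{Smooth actions}

Without a symplectic form the products still cannot all vanish, but one must allow higher degrees.

\begin{theorem}\label{thm:smooth}
Let $T$ act smoothly and with finite kernel on a $d$--manifold $M$, and let $\Gg$ be $\Diff_0(M)$ or $\Homeo_0(M)$. Then $Z_d=0$, and so
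$$
\sum_{j=1}^d\rank\pi_{2j-1}(\Gg)\;\ge\;\sum_{j=1}^d\dim P_j\;\ge\;r.
$$
If $d$ is even, the maximal torus of $SO(d+1)$ acting on $S^d$ has $Z_{d-1}\ne0$.
\end{theorem}

Thus every nontrivial smooth circle action has some nonzero product $\rho_k$. However, the first such $k$ can be arbitrarily large.

\begin{theorem}\label{thm:ex}
For every $N\ge1$ there is a free smooth action of $SU(2)$ on a product $M=S^a\times S^b\times S^1$ such that the composite $\hp^N\subset BSU(2)\to B\Diff(M)$ is null homotopic. In particular, the homomorphism $SU(2)\to\Diff(M)$ is null homotopic. A maximal torus $\la$ of $SU(2)$ contracts in $\Diff(M)$, and it has $\rho=0$ and $\rho_k(\la)=0$ for all $k\le 2N+1$.
\end{theorem}

So the theorems of Reznikov and of K\c edra--McDuff about $\pi_3$ both fail for smooth actions.

\subsection{Homogeneous spaces}

Reznikov~\cite{Rez} showed that $H^*(B\Ham(\cp^n))\to H^*(BSU(n+1))$ is onto, and suggested that his calculation should extend to all coadjoint orbits; see also \cite[Section~2.3]{Mc}. Surjectivity was proved for the orbits of $SU(n)$ in \cite[Proposition~4.8]{KM}. It was proved for generic orbits by Gal--K\c edra--Tralle~\cite{GKT} and K\c edra~\cite{Ke}, and the latter paper also treats $H^4$ for all orbits. Kuribayashi~\cite{Ku} determined the map on rational homotopy for quotients by tori and for homogeneous spaces of rank one. Using Floer theory, Chow~\cite{Ch} showed that for a monotone orbit $G/K$ the kernel of $\pi_*(G)\otimes\Q\to\pi_*(\Ham(G/K))\otimes\Q$ has dimension at most the semisimple rank of $K$. We show that there is never a kernel.

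Let $\Hh_H$ be the (possibly disconnected) monoid of self homotopy equivalences of $M$ that act trivially on rational cohomology.

\begin{theorem}\label{thm:hom}
Let $G$ be a compact connected semisimple Lie group.
\begin{itemize}
\item[(i)] If $M$ is any coadjoint orbit on which $G$ acts with finite kernel, then $H^*(B\Hh_H)\to H^*(BG)$ is onto.
\item[(ii)] If $G$ is simple and $M=G/K$, where $K$ is any proper closed connected subgroup of maximal rank, then $H^*(B\Homeo_0(M))\to H^*(BG)$ is onto.
\end{itemize}
Hence $H_*(BG;\Q)\to H_*(B\Gg;\Q)$ and $\pi_*(G)\otimes\Q\to\pi_*(\Gg)\otimes\Q$ are injective, where $\Gg=\Ham(M,\om)$ in case {\rm(i)} and $\Gg=\Diff_0(M)$ in either case.
\end{theorem}

The rank condition in (ii) is needed. The action of $SU(4)$ on $S^7$ factors through $SO(8)$, and so kills $\pi_5\otimes\Q$.

\section{Higher order products on homotopy groups}\label{S:prod}

We use the theory of Sullivan models, over $\C$, as presented in~\cite{FHT}. The ring $S=H^*(BT;\C)$ is the ring of polynomial functions on $\ft_\C$, and is its own minimal model.

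\subsection{The construction}

Let $R\colon BT\to X$ be a map to a simply connected space. The case of interest is $X=B\Gg$. This need not have finite type, so we first make a replacement.

\begin{lemma}\label{le:Y}
Let $Y_0$ be a simply connected CW complex with finite skeleta. Any map $Y_0\to X$ factors as $Y_0\subset Y\to X$, where $Y$ is simply connected with finite skeleta, $H_2(Y_0)\to H_2(Y)$ is onto, and $\pi_*(Y)\to\pi_*(X)$ is injective.
\end{lemma}

\begin{proof}
For $j=2,3,\dots$ in turn, attach $(j+1)$--cells along generators of the kernel on $\pi_j$, and extend the map over them. By Serre's finiteness theorem, each step needs only finitely many cells.
\end{proof}

Choose any factorization $BT\to Y\to X$ of $R$, up to homotopy, in which $Y$ is simply connected with finite skeleta and $\pi_*(Y)\to\pi_*(X)$ is injective. Let $(\La V,d)$ be the minimal model of $Y$, so that $V^j=\Hom(\pi_j(Y),\C)$, and let $\phi\colon\La V\to S$ represent $BT\to Y$. For $\xi\in\ft_\C$, let $\phi_\xi\colon\La V\to\C[x]$ be the composite of $\phi$ with $f\mapsto f(x\xi)$, where $\deg x=2$. It kills $V^{\rm odd}$. Put
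$$
Z_k=\{\xi\in\ft_\C:\ \phi_\xi(V^{\le 2k})=0\}.
$$
For $\xi\in Z_{k-1}$, define $\ov\rho_k(\xi)\in\pi_{2k}(Y)\otimes\C\subset\pi_{2k}(X)\otimes\C$ by
$$
\phi_\xi(v)=\langle v,\ov\rho_k(\xi)\rangle\,x^k,\qquad v\in V^{2k}.
$$
Then $\ov\rho_k$ is a homogeneous polynomial map of degree $k$ with zero set $Z_k$. As before, $P_k$ is the span of its values.

\begin{prop}\label{prop:rho}
{\rm(i)} The cones $Z_k$ and the maps $\ov\rho_k$ do not depend on the choices, and they are compatible with restriction to subtori. For a map $g\colon X\to X'$ we have $Z_k(X)\subset Z_k(X')$, and $g_*$ takes $\ov\rho_k(\xi)$ to $\ov\rho_k(\xi)$.

{\rm(ii)} If $c\in H^{2k}(X)$ and $\xi\in Z_{k-1}$, then $\langle c,\ov\rho_k(\xi)\rangle=(R^*c)(\xi)$.

{\rm(iii)} $\dim P_1+\dots+\dim P_k\ge r-\dim Z_k$.

{\rm(iv)} Let $T=S^1$, with generator $\la\in\pi_1(T)$, and suppose given a null homotopy of $R|_{\cp^{k-1}}$. Then $\la\in Z_{k-1}$, and $\ov\rho_k(\la)$ is the class of the resulting map $S^{2k}=\cp^k/\cp^{k-1}\to X$.
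\end{prop}

\begin{proof}
(i) We first vary $\phi$. Let $\xi\in Z_{k-1}$, and let $\Psi\colon\La V\to\C[x]\otimes\La(t,dt)$ be a homotopy starting at $\phi_\xi$. It sends odd generators to multiples of $dt$, and sends $v\in V^{2j}$ to an element $f_v(t)x^j$. Each monomial of $dv$ contains either two odd generators or an even generator of degree less than $2j$. Induction on $j\le k$ therefore shows that $\Psi(dv)=0$, so that $f_v$ is constant, and is zero if $j<k$. Thus $Z_{k-1}$ and $\ov\rho_k$ depend only on the homotopy class of $\phi$.

Next let $Y\to Y''$ be a map under $BT$, with model $\psi\colon\La V''\to\La V$. If $\xi\in Z_{k-1}(Y)$, then $\phi_\xi$ kills all elements of positive degree less than $2k$ and all decomposables of degree $2k$. So $\phi_\xi\psi$ kills the generators of degree less than $2k$, and on those of degree $2k$ it involves only the linear part of $\psi$. This linear part is dual to the map on homotopy groups. Hence $\xi\in Z_{k-1}(Y'')$, and $\ov\rho_k(\xi)$ maps to $\ov\rho_k(\xi)$. If $Y\to Y''$ is injective on homotopy groups, it follows by induction on $k$ that $Z_k(Y)=Z_k(Y'')$.

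Now let $Y$ and $Y'$ be choices for $X$ and $X'$. The homotopy pushout of $Y\leftarrow BT\to Y'$ maps to $X'$. Applying Lemma~\ref{le:Y} to it gives maps $Y\to Y''\leftarrow Y'$, of which the second is injective on homotopy groups. This proves naturality and, taking $g$ to be the identity, independence of the choices. For a subtorus we may use the same $Y$ and restrict $\phi$.

(ii) Represent the pullback of $c$ by a cocycle in $\La V$. Both sides depend only on its linear part, and on that they agree by definition.

(iii) The cone $Z_j$ is cut out of $Z_{j-1}$ by $\dim P_j$ homogeneous equations of positive degree. By Krull's theorem each of them lowers the dimension by at most one.

(iv) By naturality we may take $X=\cp^\infty/\cp^{k-1}$. This space is $(2k-1)$--connected, so the claim follows from (ii) and the Hurewicz theorem.
\end{proof}

By \cite[Proposition~2.2 and Corollary~2.3]{KM}, the element $\rho$ deloops to the class obtained from $S^2\times S^2\to\cp^2\to B\Gg$ by contracting the $2$--skeleton. The first map has degree two, so (iv) shows that $\rho$ maps to $\pm2\rho_2(\la)$.

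\subsection{The effect on equivariant cohomology}

Suppose now that $X=B\Gg$ and that $T$ acts smoothly on $M$. Let $E\to Y$ be the pullback of $M_\Gg\to B\Gg$. Its pullback to $BT$ is $M_T\to BT$, which is modeled by the Cartan algebra $C_T=S\otimes\Om^*(M)^T$; see~\cite{GS}. Each $\xi\in\ft_\C$ generates a complex vector field on $M$. Evaluating polynomials at $x\xi$ maps $C_T$ to the differential algebra
$$
C_{\xi,k}=\Om^*(M;\C)^T[x]/(x^{k+1}),\qquad D=d-x\,\iota_\xi .
$$
So there are ring homomorphisms $H^*(E)\to H^*(M_T)\to H^*(C_{\xi,k})$. The next lemma says that in a direction $\xi\in Z_k$ the fibration looks like a product up to order $k$.

\begin{lemma}\label{le:key}
If $0\ne\xi\in Z_k$, there is an isomorphism of $\C[x]$--algebras
$$
H^*(C_{\xi,k})\cong H^*(M;\C)[x]/(x^{k+1})
$$
that takes the image of each $u\in H^*(E)$ to $u|_M$.
\end{lemma}

\begin{proof}
Let $\La V\otimes\La V_M$ be a relative Sullivan model of $E\to Y$. Because $Y$ and $BT$ are simply connected of finite type, the quotient $(\La V_M,\bar d)$ is a model of $M$, and the pushout $S\otimes\La V_M$ along $\phi$ is a relative Sullivan model of $M_T\to BT$ \cite[Section~15]{FHT}. The lifting lemma then gives a quasi-isomorphism of $S$--algebras $S\otimes\La V_M\to C_T$ that is compatible with the identification of both cohomologies with $H^*(M_T)$.

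Its mapping cone is acyclic and is free as a graded $S$--module. Since $\xi\ne0$, the ring $A=\C[x]/(x^{k+1})$ is the quotient of $S$ by a regular sequence, consisting of $r-1$ linear forms and a power of one more. By the long exact sequence, dividing the cone by these elements one at a time preserves acyclicity. Therefore $A\otimes\La V_M\to C_{\xi,k}$ is a quasi-isomorphism.

Finally, the composite $\La V\to S\to A$ kills $V^{\le2k}$ because $\xi\in Z_k$, and it kills the rest of $V$ for reasons of degree. Hence the differential on $A\otimes\La V_M$ is $1\otimes\bar d$, and the map to it from $\La V\otimes\La V_M$ factors through the restriction to the fiber.
\end{proof}

We call $\xi$ \emph{generic} if it lies in the complexified Lie algebra of no proper subtorus. In that case no nonzero weight of $T$ vanishes at $\xi$, and the zeros of the vector field of $\xi$ are the fixed points of $T$. By Proposition~\ref{prop:rho}(i), any given $\xi\ne0$ may be made generic by shrinking $T$.

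\section{Hamiltonian actions}

A moment map $\Phi\colon M\to\ft^*$ gives complex valued functions $H_\xi=\langle\Phi,\xi\rangle$ for $\xi\in\ft_\C$. Our sign convention is $dH_\xi=-\iota_\xi\om$, so that $\om-xH_\xi$ is $D$--closed. As $\Phi$ varies by constants, the classes $[\om-\Phi]$ run through all the extensions of $[\om]$ to $H^2(M_T;\R)$.

\subsection{Faces of the moment polytope}

By the convexity theorem~\cite{At2,GS0}, $\Delta=\Phi(M)$ is a convex polytope. It has dimension $r$, since the action has finite kernel. The preimage of a face is the minimum set of $H_\eta$ for some real $\eta$, and so is a closed connected invariant symplectic submanifold~\cite{At2}. Choose a flag of faces
$$
\Delta_0\subset\Delta_1\subset\dots\subset\Delta_r=\Delta,\qquad\dim\Delta_j=j,
$$
and let $N_j=\Phi^{-1}(\Delta_j)$ have dimension $2n_j$. Since $N_{j-1}$ is a proper closed submanifold of the connected manifold $N_j$, we have
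\begin{equation}\label{eq:nj}
0\le n_0<n_1<\dots<n_r=n .
\end{equation}
Define homogeneous polynomials of positive degree on $\ft_\C$ by
$$
q_j(\xi)=\int_{N_j}H_\xi^{\,n+1-n_j}\,\om^{n_j},\qquad 0\le j\le r.
$$
They arise from the formula
\begin{equation}\label{eq:qj}
\int_{N_j}(\om-xH_\xi)^{n+1}=\binom{n+1}{n_j}\,q_j(\xi)\,(-x)^{n+1-n_j}.
\end{equation}

\begin{lemma}\label{le:q}
For any choice of $\Phi$, the only common zero of $q_0,\dots,q_r$ in $\ft_\C$ is $0$.
\end{lemma}

\begin{proof}
Regard a common zero $\xi$ as a complex valued linear function on $\ft^*$. We show by induction that it vanishes on $\Delta_j$. On $N_0$ the function $H_\xi$ is constant, and $q_0(\xi)=0$ says that this constant is zero.

Suppose that $\xi$ vanishes on $\Delta_{j-1}$, which is a facet of $\Delta_j$. Let $h$ be a real affine function that vanishes on this facet and is positive on the rest of $\Delta_j$. Then $\xi|_{\Delta_j}=ch$ for some $c\in\C$, and
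$$
q_j(\xi)=c^{\,n+1-n_j}\int_{N_j}(h\circ\Phi)^{n+1-n_j}\,\om^{n_j}.
$$
The integral is positive, so $c=0$. This completes the induction. Thus $\xi$ vanishes on $\Delta$, which has nonempty interior, and so $\xi=0$.
\end{proof}

\begin{prop}\label{prop:flag}
For any $\Gg$, any flag of faces and any $k\ge1$,
$$
\dim Z_k\le\#\{j:\ n_j\le n-k\}.
$$
\end{prop}

\begin{proof}
Take $Y$ from Lemma~\ref{le:Y} with $Y_0=BT$, so that $H^2(Y)\to H^2(BT)$ is injective. We first check, as in \cite[Proposition~3.1]{KM}, that $[\om]$ survives in the spectral sequence of $E\to Y$. The element $d_2[\om]\in H^2(Y)\otimes H^1(M)$ vanishes because it does so over $BT$. Further,
$$
0=d_3\bigl([\om]^{n+1}\bigr)=(n+1)\,d_3[\om]\otimes[\om]^n\quad\text{in}\quad E_3^{3,2n}\subset H^3(Y)\otimes H^{2n}(M),
$$
so $d_3[\om]=0$. Hence $[\om]$ extends to a class $\Om\in H^2(E;\R)$. Choose $\Phi$ so that $\Om$ pulls back to $[\om-\Phi]$. This does not affect the submanifolds $N_j$.

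Let $0\ne\xi\in Z_k$. Since $\Om^{n+1}$ restricts to zero on $M$, Lemma~\ref{le:key} shows that $(\om-xH_\xi)^{n+1}$ is exact in $C_{\xi,k}$. Integration over the invariant submanifold $N_j$ is a chain map $C_{\xi,k}\to\C[x]/(x^{k+1})$. So \eqref{eq:qj} gives $q_j(\xi)=0$ whenever $n+1-n_j\le k$.

By Lemma~\ref{le:q}, the remaining equations $q_j=0$, those with $n_j\le n-k$, cut the cone $Z_k$ down to the origin. Each of them lowers its dimension by at most one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(ii)} and {\rm(iii)}]
By \eqref{eq:nj}, at most $n+1-k$ of the numbers $n_j$ satisfy $n_j\le n-k$. So (ii) follows from Propositions~\ref{prop:flag} and~\ref{prop:rho}(iii).

The action in (iii) factors through $PU(n+1)$. For $X=Y=BPU(n+1)$, the cone $Z_k\subset\C^n$ is given by the $k-1$ equations $c_2=\dots=c_k=0$, so it has dimension at least $n+1-k$. By naturality it lies in the corresponding cone for $\Ham(\cp^n)$.
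\end{proof}

\subsection{The classes $\mu_k$}

Now let $\Gg=\Ham(M,\om)$, and normalize $\Phi$ by $\int_M\Phi\,\om^n=0$. The coupling class $\Om\in H^2(M_\Gg)$ pulls back to $[\om-\Phi]$, so, as in \cite[Lemma~3.6]{KM},
\begin{equation}\label{eq:mu}
(R^*\mu_k)(\xi)=(-1)^k\binom{n+k}{n}\int_MH_\xi^k\,\om^n .
\end{equation}
For $k=2$ and real $\xi\ne0$ this is positive. Together with Proposition~\ref{prop:rho}(ii), this proves Theorem~\ref{thm:main}(i).

\begin{proof}[Proof of Theorem~\ref{thm:mu}]
Let $T$ be a maximal torus of $G$. We claim that the polynomials \eqref{eq:mu} with $k\ge1$ have no common zero $\xi\ne0$. Suppose that they do, and shrink $T$ to make $\xi$ generic. The localization formula~\cite{AB} gives, for $z\in\C\setminus\{0\}$,
\begin{equation}\label{eq:loc}
\int_Me^{\om-zH_\xi}=\sum_Fe^{-zH_\xi(F)}\int_F\frac{e^\om}{e_F(z\xi)}=\sum_Fe^{-zH_\xi(F)}\,Q_F(1/z).
\end{equation}
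Here $F$ runs over the components of the fixed set, and $e_F$ is the equivariant Euler class of the normal bundle. Because $F$ has positive codimension, $Q_F$ is a polynomial without constant term. By assumption, the left side of \eqref{eq:loc} is the nonzero constant $\int_M\om^n/n!$. This is impossible, since the functions $z^{-j}e^{cz}$, for $j\ge0$ and $c\in\C$, are linearly independent. This proves the claim.

By the Nullstellensatz, finitely many of the $R^*\mu_k$ generate an ideal of finite codimension in $H^*(BT)$. By the graded Nakayama lemma, $H^*(BT)$ is a finite module over the Noetherian ring that they generate, and hence so is its submodule $H^*(BG)$. That ring therefore has transcendence degree $\rank G$.

If the hard Lefschetz condition holds, the spectral sequence of $\pi\colon M_\Gg\to B\Gg$ degenerates, by Blanchard's theorem \cite[Lemma~4.4]{KM}. Since $\Om^{n+1}|_M=0$, the Leray--Hirsch theorem gives $\Om^{n+1}=\sum\pi^*(z_\nu)\,b_\nu$ with $0<\deg z_\nu\le2n+2$. Pulling back to $M_T$ and integrating over $N_j$, we see that $q_j$ lies in the ideal generated by the $R^*z_\nu$. By Lemma~\ref{le:q}, these polynomials have no common zero except $0$, and we finish as before.
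\end{proof}

\begin{rmk}\label{rmk:csymp}
Suppose only that $\om$ is a closed invariant $2$--form with $\int_M\om^n\ne0$ that has a moment map. Then we still have $Z_{n+1}=0$, for any $\Gg$. To see this, let $\xi\in Z_{n+1}$ be nonzero and generic, and choose $\Om$ and $\Phi$ as in the proof of Proposition~\ref{prop:flag}. The form $(\om-xH_\xi)^{n+1}$ is exact in $C_{\xi,n+1}$. Restricting it to fixed points gives $H_\xi(F)=0$ for all $F$. Then \eqref{eq:loc} equates an entire function that is nonzero at $z=0$ with a polynomial in $1/z$ without constant term, which is impossible.
\end{rmk}

\section{Smooth actions}

\subsection{Pontryagin classes}

For $\Gg=\Diff_0(M)$, the vertical tangent bundle of $M_\Gg$ has Pontryagin classes $p_i\in H^{4i}(M_\Gg)$. They are also defined for $\Gg=\Homeo_0(M)$, because rational Pontryagin classes extend to topological microbundles~\cite{KS}. They now take the place of the coupling class.

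\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Suppose that $0\neq\xi\in Z_d$, and make $\xi$ generic.

Assume first that there is no fixed point. Then the complex vector field $\xi_M$ has no zeros. Extend an invariant Riemannian metric $g$ complex bilinearly, and put $\theta=g(\ov{\xi_M},\cdot)/g(\ov{\xi_M},\xi_M)$. This is an invariant $1$--form with $D\theta=d\theta-x$. Hence $x^d$ is cohomologous in $C_{\xi,d}$ to $(d\theta)^d=0$, which contradicts Lemma~\ref{le:key}.

Now assume that there is a fixed point $y$. Let $\pm w_1,\dots,\pm w_c$ be the nonzero weights at $y$, with multiplicity. We have $1\le c\le d/2$, since $M$ is connected and the action is nontrivial. Let $s$ be the least integer with $4cs>d$. Then $4cs\le2d$: this is clear if $s=1$, and otherwise $4cs\le 8c(s-1)\le2d$. The class $p_c^{\,s}$ restricts to zero on $M$, so by Lemma~\ref{le:key} its image in $H^*(C_{\xi,d})$ is zero. But restriction to $y$ takes this image to
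$$
\bigl(w_1(\xi)\cdots w_c(\xi)\bigr)^{2s}\,x^{2cs},
$$
which is nonzero in $\C[x]/(x^{d+1})$. This contradiction shows that $Z_d=0$. The inequality follows from Proposition~\ref{prop:rho}(iii).

Finally let $d=2m$. For $X=BSO(2m+1)$, the cone $Z_{d-1}\subset\C^m$ is given by the $m-1$ equations $p_1=\dots=p_{m-1}=0$, and so is nonzero. The last claim follows by naturality.
\end{proof}

\subsection{An action that contracts}

The example is a variant of Hatcher's construction of disc bundles (see~\cite{Ig}). We trivialize it by a fiberwise form of Mazur's argument on stable equivalence~\cite{Ma}.

Let $B$ be a closed manifold. By a \emph{tube} of type $(s,\ell)$ we mean the unit disc bundle $U=D(\nu)$ of a Euclidean vector bundle $\nu\to\Sigma$ of rank $\ell-s$, where $\Sigma\to B$ is a smooth bundle with closed $s$--dimensional fibers. We call $\Sigma$ the core, and we view $U$ as a bundle over $B$ with vertical tangent bundle $T_vU$. All maps, homotopies and isotopies below are fiberwise over $B$.

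\begin{lemma}\label{le:tube}
Let $U$ and $U'$ be tubes of type $(s,\ell)$ with $\ell\ge2s+\dim B+2$. Suppose that $T_vU$ and $T_vU'$ are trivial and that the cores $\Sigma$ and $\Sigma'$ are fiber homotopy equivalent. Then $\partial U\times S^1$ and $\partial U'\times S^1$ are isomorphic smooth bundles over $B$.
\end{lemma}

\begin{proof}
\emph{Step 1.} A \emph{formal embedding} consists of a map $f\colon\Sigma\to\Int U'$ and an isomorphism
$$
F\colon T_vU|_\Sigma=T_v\Sigma\oplus\nu\to f^*T_vU' .
$$
We claim that differentiation along $\Sigma$ gives a bijection from isotopy classes of embeddings $U\to\Int U'$ to homotopy classes of formal embeddings.

Given $(f,F)$, we may assume by general position that $f$ is an embedding, since $2s+\dim B+1<\ell$. Both $df$ and $F|_{T_v\Sigma}$ are sections of a bundle over $\Sigma$ whose fiber is the space of $s$--frames in $\R^\ell$. This fiber is $(\ell-s-1)$--connected, and $\ell-s-1\ge\dim\Sigma+1$. So the two sections are homotopic, and by homotopy lifting we may assume that $F|_{T_v\Sigma}=df$. Then $v\mapsto\exp(\varepsilon Fv)$, for $v\in D(\nu)$ and small $\varepsilon>0$, is an embedding that realizes the class of $(f,F)$. Here $\exp$ is taken in the fibers of $U'$.

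The inequalities allow the same construction over $B\times[0,1]$, relative to the ends. By the uniqueness of tubular neighborhoods, any embedding $e$ is isotopic to $v\mapsto\exp(\varepsilon\,de(v))$. Together these facts give injectivity.

\emph{Step 2.} Fix trivializations of $T_vU$ and $T_vU'$. Take mutually inverse homotopy equivalences between the cores, and cover them by the isomorphisms that match the trivializations. Step~1 gives embeddings $i\colon U\to\Int U'$ and $j\colon U'\to\Int U$. Since tubes deformation retract to their cores, $di$ and $dj$ are homotopic to bundle maps that preserve the trivializations. The same then holds for $d(ji)$, and $ji$ is homotopic to the identity. By Step~1, $ji$ is isotopic to the embedding $v\mapsto v/2$ of $U$. Likewise $ij$ is isotopic to the embedding $v\mapsto v/2$ of $U'$.

\emph{Step 3.} For an embedding $e\colon U\to\Int U$, form $X(e)$ from $U\setminus e(\Int U)$ by gluing each $y\in\partial U$ to $e(y)$. This is a smooth bundle of closed manifolds over $B$. An isotopy of $e$ gives such a bundle over $B\times[0,1]$, so the isomorphism class of $X(e)$ depends only on the isotopy class of $e$. Step~2 therefore gives
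$$
X(ji)\cong\partial U\times S^1,\qquad X(ij)\cong\partial U'\times S^1 .
$$
On the other hand, cutting along $j(\partial U')$ shows that $X(ji)$ is obtained from the disjoint union of $U\setminus j(\Int U')$ and $U'\setminus i(\Int U)$ by gluing $\partial U$ to $i(\partial U)$ by $i$, and $\partial U'$ to $j(\partial U')$ by $j$. This description is symmetric in $i$ and $j$, so $X(ji)\cong X(ij)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Let $G=SU(2)$ be the group of unit quaternions, and let $Q=S^{4N+3}\to B=\hp^N$ be the Hopf bundle. The group $J(B)$ of stable fiber homotopy classes of vector bundles is finite~\cite{At1}. Hence there are arbitrarily large $m$ for which the sphere bundle
$$
\Sigma=Q\times_GS^{4m-1}\subset Q\times_G{\mathbb H}^m
$$
is stably fiber homotopy trivial. Take such an $m>N+1$. We are then in the stable range, so $\Sigma$ is fiber homotopy trivial.

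Since $G$ acts freely on $S^{4m-1}$, the $G$--bundle $TS^{4m-1}$ is pulled back from a vector bundle over $\hp^{m-1}$. Pulling back a complement of large rank, we get a Euclidean $G$--bundle $\nu_0$ and an equivariant isomorphism
$$
TS^{4m-1}\oplus\nu_0\cong S^{4m-1}\times\R^\ell,
$$
where $G$ acts trivially on $\R^\ell$ and $\ell\ge8m+4N$. So the tube $U=Q\times_GD(\nu_0)$, whose core is $\Sigma$, has trivial vertical tangent bundle. So does the tube $U'=B\times S^{4m-1}\times D^{\ell-4m+1}$.

Let $M=S(\nu_0)\times S^1$, with $G$ acting on the first factor. This action is free. By Lemma~\ref{le:tube},
$$
Q\times_GM=\partial U\times S^1\cong B\times S^{4m-1}\times S^{\ell-4m}\times S^1 .
$$
Thus $B\to B\Diff(M)$ is null homotopic, and so is its lift to the universal cover $B\Diff_0(M)$.

Restricting to $\hp^1=S^4$ shows that $G=S^3\to\Diff(M)$ is null homotopic. The element $\rho$ does not depend on the contracting disc \cite[Remark~1.2(i)]{KM}. Choosing the disc in $G$, we see that $\rho$ comes from $\pi_3(G)$, and so vanishes. Finally, $BS^1\to BG$ takes $\cp^{2N+1}$ into $\hp^N$, so $\la\in Z_{2N+1}$ by Proposition~\ref{prop:rho}(iv).
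\end{proof}

\section{Homogeneous spaces}

We now prove Theorem~\ref{thm:hom}. Its last sentence follows from (i) and (ii), since the rational Hurewicz map of $BG$ is injective. As in \cite[Section~4]{KM}, we start from the Leray--Hirsch theorem. In place of calculations with generators and relations, we use a trace and an inner product.

\subsection{The trace}

Write $M=G/K$, where $K$ is connected and contains a maximal torus $T$. Let $\Hh$ be $\Hh_H$ in case (i) and $\Homeo_0(M)$ in case (ii). Let $W_K\subset W$ be the Weyl groups, and put
$$
I=H^*(BG;\R)=\R[\ft]^W\ \subset\ A=H^*(M_G;\R)=H^*(BK;\R)=\R[\ft]^{W_K}.
$$
We grade these rings by polynomial degree, and write $I_+$ and $A_+$ for the parts of positive degree. Let $I'\subset I$ and $A'\subset A$ be the images of $H^*(B\Hh)$ and $H^*(M_\Hh)$. We must show that $I'=I$.

Shiga and Tezuka~\cite{ST} proved that the rational Serre spectral sequence of a fibration with fiber $G/K$ degenerates whenever the fundamental group of the base acts trivially on $H^*(G/K)$. So $H^*(M_\Hh)$ is free over $H^*(B\Hh)$ on finitely many classes of even degree. Their images $b_\nu$ satisfy
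\begin{equation}\label{eq:LH}
A=\bigoplus I\,b_\nu,\qquad A'=\bigoplus I'\,b_\nu .
\end{equation}
For $a\in A$, let $\Tr(a)\in I$ be the trace of multiplication by $a$ on the free $I$--module $A$. Since $A'$ is a ring, \eqref{eq:LH} shows that $\Tr(A')\subset I'$. By Galois theory, $\Tr(a)=\sum_{w\in W/W_K}wa$.

Identify $\ft$ with $\ft^*$ by a $W$--invariant metric, so that each polynomial $p$ defines a differential operator $p(\partial)$. The Fischer inner product $\langle p,q\rangle=(p(\partial)q)(0)$ is positive definite and $W$--invariant, and multiplication by $p$ is adjoint to $p(\partial)$. (Differential operators were used to single out basic invariants by Flatto and Wiener~\cite{FW}.) For $f\in I$ we have $\langle\Tr(a),f\rangle=|W/W_K|\,\langle a,f\rangle$.

Suppose that $I'\ne I$, and let $k$ be the least degree in which they differ. Then $k\ge2$, since $G$ is semisimple. Choose a nonzero $f\in I_k$ orthogonal to $I'_k$. By the above,
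\begin{equation}\label{eq:perp}
f\perp A' .
\end{equation}
By \eqref{eq:LH} we have $A'_j=A_j$ for $j<k$, and therefore $f\perp A_+^2$. If $a\in A_j$ with $0<j<k$, then $a(\partial)f\in A_{k-j}$, so that $\|a(\partial)f\|^2=\langle a\cdot a(\partial)f,f\rangle=0$. Thus
\begin{equation}\label{eq:kill}
a(\partial)f=0\qquad\text{for all }a\in A_j,\quad 0<j<k.
\end{equation}
In each case we shall derive a contradiction.

\subsection{Coadjoint orbits}

\begin{proof}[Proof of Theorem~\ref{thm:hom}{\rm(i)}]
Let $M$ be the orbit of $\la\in\ft^*$, with stabilizer $K$. Then $\la\in A_1$, so by \eqref{eq:kill} the derivative of $f$ in the direction $\la$ is zero. Since $f$ is $W$--invariant, so is its derivative in each direction $w\la$. These vectors span $\ft$, because $\la$ has a nonzero component in every simple factor of $G$. So $f$ is constant, a contradiction.
\end{proof}

\subsection{Other subgroups of maximal rank}

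\begin{proof}[Proof of Theorem~\ref{thm:hom}{\rm(ii)}]
Now $W$ acts irreducibly on $\ft$. If $K$ is not semisimple, then $A_1\ne0$ and the previous argument applies. So let $K$ be semisimple, and let $\Rr$ be the nonempty set of roots of $G$ that are not roots of $K$.

For even $k$, the polynomial $\sum_{\al\in\Rr}\al^k$ is a polynomial in the vertical Pontryagin classes, and so lies in $A'$. Since $\langle\al^k,f\rangle=k!\,f(\al)$, equation \eqref{eq:perp} gives
\begin{equation}\label{eq:roots}
\sum_{\al\in\Rr}f(\al)=0 .
\end{equation}
This excludes $k=2$, where $f$ is a multiple of $|x|^2$. So $k\ge3$, and then $f$ is harmonic by \eqref{eq:kill}.

\smallskip
\emph{Case 1: $K$ is not simple.} Then there is a nontrivial orthogonal splitting $\ft=\ft_1\oplus\ft_2$ under which $W_K$ is a product. As $f\perp A_+^2$, it is the sum of a function on $\ft_1$ and a function on $\ft_2$. Let $F$ be the symmetric $k$--linear form of $f$. Following Harrison~\cite{Ha}, consider the space $\mathcal Z$ of self-adjoint operators $L$ on $\ft$ with $F(Lu,v,\dots)=F(u,Lv,\dots)$. It is normalized by $W$ and contains the projection to $\ft_1$. For $L,L'\in\mathcal Z$, moving the operators among three slots gives
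$$
F(LL'u,v,w,\dots)=F(u,L'v,Lw,\dots)=F(L'Lu,v,w,\dots).
$$
The subspace $\{u:F(u,\dots)=0\}$ is proper and $W$--invariant, hence zero. So $LL'=L'L$.

Let $E_1,\dots,E_m$ be the joint eigenspaces of $\mathcal Z$, so that $m\ge2$. They are mutually orthogonal, $W$ permutes them transitively, and $f$ is a sum of functions on the separate $E_i$. Some reflection takes $E_1$ to another $E_i$. Then $E_1$ meets the mirror of this reflection trivially, so $\dim E_1=1$. Therefore $f=\sum c_ix_i^k$ in orthonormal coordinates. As $k\ge3$, such a polynomial is harmonic only if it is zero.

\smallskip
\emph{Case 2: $K$ is simple.} Since $f\perp A_+^2$, the number $k$ is the degree of a basic invariant of both $W$ and $W_K$. By the classification of Borel and de Siebenthal~\cite{BdS}, the pair $(G,K)$ is one of the following. We list under each pair the common degrees $k\ge3$.
$$
\begin{array}{c|c|c|c|c|c}
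(B_n,D_n)&(G_2,A_2)&(F_4,B_4),\,(F_4,D_4)&(E_7,A_7)&(E_8,A_8)&(E_8,D_8)\\ \hline
4,6,\dots,2n-2&\text{none}&6,\text{ and }8\text{ for }B_4&6,\,8&8&8,\,12,\,14
\end{array}
$$
In every case $k$ is even and $\Rr$ consists of short roots, where in type $E$ we call all roots short. The short roots form one $W$--orbit. So \eqref{eq:roots} says that $f$ is orthogonal to $\sigma_k=\sum_{\al\text{ short}}\al^k$. As $I_k/(I_+^2)_k$ has dimension one, we get a contradiction once we show that $\sigma_k\notin I_+^2$.

For $B_n$ this follows from Newton's identities, since $\sigma_k=2\sum x_i^k$. In the other cases $(I_+^2)_k=|x|^2I_{k-2}$, so it is enough to find an isotropic vector $\xi\in\ft_\C$ with $\sigma_k(\xi)\ne0$. The short roots form a system of type $D_4$, $E_7$ or $E_8$, which we scale so that $|\al|^2=2$.

For $k=8$, take $\xi=\beta+i\gamma$, where $\beta,\gamma$ are orthogonal short roots. Each $\al(\xi)$ is a Gaussian integer of norm at most $4$, so $\al(\xi)^8\ge0$. Hence $\sigma_8(\xi)>0$.

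For $k=6$ and $k=12$, take $\xi=\beta+e^{\pi i/3}\gamma$, where $\beta,\gamma$ are short roots with inner product $-1$. Each $\al(\xi)$ is an Eisenstein integer. Its norm is $3$ for the six roots in the plane of $\beta$ and $\gamma$, and is $0$ or $1$ for the others. Accordingly $\al(\xi)^6$ is $-27$, $0$ or $1$. Hence $\sigma_{12}(\xi)>0$. Also $\sigma_6(\xi)<0$ for $D_4$ and $E_7$, which have fewer than $162$ roots.

For $k=14$, use the standard coordinates on $E_8$ and take $\xi=(1,\zeta,\dots,\zeta^6,0)$ with $\zeta=e^{2\pi i/7}$. Then
$$
\sum_\al e^{z\al(\xi)}=2\Bigl(\sum_j\cosh z\xi_j\Bigr)^2-2\sum_j\cosh^2z\xi_j+128\prod_j\cosh\frac{z\xi_j}2 .
$$
The sums $\sum_j\xi_j^m$ vanish for even $m$ with $0<m<14$, and $\sum_j\xi_j^{14}=7$. The coefficient of $u^{14}/14!$ in $\log\cosh(u/2)$ is $(2^{14}-1)/12$, since the fourteenth Bernoulli number is $7/6$. Comparing coefficients of $z^{14}/14!$ gives
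$$
\sigma_{14}(\xi)=7\Bigl(32-2^{14}+\tfrac{128}{12}\,(2^{14}-1)\Bigr)=7\cdot158400\ne0 .
$$
This completes the proof.
\end{proof}

\end{document}
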